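\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\uzero}{\underline{0}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\begin{document}

\title{Thresholds of the Boolean Model\\ in the Shannon Regime: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take a Poisson process of intensity $e^{n\rho_n}$ in $\R^n$, where
$\rho_n\to\rho$, and center at its points independent balls with radii
distributed as $\bar X_n\sqrt n$, where $\bar X_n$ obeys a large deviations
principle. Anantharam and Baccelli found the values of $\rho$ at which the
volume fraction, the mean degree and the percolation probability change
behavior as $n\to\infty$. Their proof for the percolation threshold rests on
Penrose's theorem on continuum percolation in high dimensions. We give a short
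derivation of all three thresholds that uses no result on continuum
percolation. Space is cut into columns indexed by $\Z^2$, and at most one ball
is kept in each column; this produces an exact copy of a Bernoulli site
percolation cluster inside the cluster of the origin. The argument also shows
that the percolation probability tends to $1$ above its threshold.
\end{abstract}

\section{Introduction}

In the Shannon regime of the Boolean model, the intensity is exponential in the
dimension $n$ and the radii are of order $\sqrt n$. Anantharam and Baccelli
\cite{AB} showed that this regime has a volume fraction threshold, a degree
threshold and a percolation threshold, and expressed each through the rate
function of the radii.\footnote{All references to the text of \cite{AB} are to
the arXiv version of August 2014.} The first two thresholds, and the absence of
percolation below the third, come from computing expectations. The substantial
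step is to produce an infinite cluster above the third.

In \cite{AB} this step is a reduction to a theorem of Penrose \cite{Penrose}:
for equal radii and fixed mean degree, the percolation probability converges,
as $n\to\infty$, to the survival probability of a Poisson branching process.
That theorem is proved by approximating the cluster by a branching random walk,
controlling the interference between its branches, and comparing with oriented
percolation; see \cite{GL} for a later treatment that covers convex grains. The
reduction in \cite{AB} locates an optimal radius by convex analysis, separates
two cases according to its value, and in each case joins the ball of the origin
to a thinned model.

The present paper replaces both Penrose's theorem and the reduction by one
inequality, Lemma~\ref{lem:col}, which holds in every dimension $n\ge3$. Its
proof needs only Pythagoras' theorem and the independence of a Poisson process
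on disjoint sets. No region is inspected twice, so there is no interference to
estimate, and the ball of the origin needs no separate treatment. The only
input from percolation theory is Peierls' contour count on $\Z^2$, which we
include.

The ingredients have precedents. The closest is the work of Gou\'er\'e and
Marchand on two radii \cite{GM16,GM18}, which, following \cite{Penrose}, embeds
a planar oriented percolation in the Boolean model. They use columns over the
first two coordinates and product regions inside them, as we do, and the arXiv
version of \cite{GM18} remarks that a logarithmic form of Penrose's theorem is
much easier than the theorem itself. Exploring a cluster with one
representative above each site is the coupling used by Benjamini and Schramm
\cite{BS} to compare a graph with its quotient. Our contribution is to observe
that the simplest combination of these ideas, with one ball per step, already
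gives the exact threshold for random radii.

\section{Setup}\label{s.setup}

We keep the notation of \cite{AB}. The $n$-th model is built on a homogeneous
Poisson process in $\R^n$ of intensity $e^{n\rho_n}$, where
$\rho_n\to\rho\in\R$. Its points carry independent marks with the law of a
random variable $\bar X_n\ge0$. A point $x$ with mark $s$ is the center of the
closed ball $B(x,s\sqrt n)$, and $\mathcal C_n$ is the union of these balls.
There are three assumptions on the marks.
\begin{itemize}
\item[(A1)] They satisfy a large deviations principle (LDP) with a good convex
rate function $I$. Thus, for closed $F$ and open $G$,
\[
\limsup_n \PP(\bar X_n\in F)^{1/n}\le \sup_F e^{-I},\qquad
\liminf_n \PP(\bar X_n\in G)^{1/n}\ge \sup_G e^{-I}.
\]
\item[(A2)] For some $\gamma>1$,
$\limsup_n \EE[\bar X_n^{\gamma n}]^{1/n}<\infty$.
\item[(A3)] $\bar X_n$ converges in probability to some $R^*\in(0,\infty)$.
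\end{itemize}
In \cite{AB}, $R^*$ is introduced as $\lim_n\EE[\bar X_n]$; the convergence
(A3) is stated in Section 3.1 there and used in the proofs. It is automatic
when $I$ has only one zero, as for deterministic radii and for Gaussian grains.
Section~\ref{ss.A3} shows that one assertion of \cite{AB} cannot do without
it, and proves the others from convergence of the means alone.

By (A3) and the LDP upper bound, $I$ has infimum $0$ on each closed
neighborhood of $R^*$. Lower semicontinuity then gives $I(R^*)=0$.

Let $v_n:=(\pi n)^{n/2}/\Gamma(\frac n2+1)$ be the volume of a ball of radius
$\sqrt n$ in $\R^n$. By Stirling's formula,
\begin{equation}\label{eq:beta}
\lim_n (e^{n\rho_n}v_n)^{1/n}=\lim_n (e^{n\rho_n}v_{n-2})^{1/n}
=e^{\rho}\sqrt{2\pi e}=:\beta .
\end{equation}
Write $\uzero$ for the origin of $\R^n$. A ball with mark $r$ meets
$B(\uzero,s\sqrt n)$ exactly when its center is within $(r+s)\sqrt n$ of
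$\uzero$. The number of balls that meet $B(\uzero,s\sqrt n)$ is therefore
Poisson, with mean
\begin{equation}\label{eq:M}
M_n(s):=e^{n\rho_n}v_n\,\EE[(\bar X_n+s)^n],\qquad s\ge0 .
\end{equation}
For large $n$ this is finite by (A2), so that almost surely every bounded set
meets only finitely many balls.

The Palm probability $\PP^0_n$ is obtained by adding a point at $\uzero$ with
an independent mark (Slivnyak's theorem, see \cite{LP}). Under $\PP^0_n$, let
$D_n$ count the other balls that meet the ball of $\uzero$, and let $K_n$ be
the set of points of the process in the component of $\mathcal C_n$ containing
$\uzero$. The percolation probability is $\theta_n:=\PP^0_n(|K_n|=\infty)$. We
write $\theta_n(s)$ for this probability when the mark of $\uzero$ is fixed at
$s$. It is nondecreasing in $s$, and $\theta_n=\EE[\theta_n(\bar X_n)]$.

Section~\ref{sec:res} states the results, which are Theorems 1, 2, 4 and 5 of
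\cite{AB} with one conclusion strengthened. Section~\ref{sec:proofs} proves
them in the same order, and Section~\ref{s.concluding} contains some
complements.

\section{Results}\label{sec:res}

\subsection{Volume Fraction Threshold}

On average $M_n(0)$ balls cover the origin. The first threshold is the value of
$\rho$ at which this mean passes from exponential decay to exponential growth.

\begin{thm}\label{thm:vf}
Let
\[
\tau_v:=-\frac12\log(2\pi e)+\inf_{R\ge R^*}\bigl(I(R)-\log R\bigr).
\]
If $\rho<\tau_v$, then $\PP(\uzero\in\mathcal C_n)\to0$ and
\[
\lim_n\frac1n\log\PP(\uzero\in\mathcal C_n)=\rho-\tau_v .
\]
If $\rho>\tau_v$, then $\PP(\uzero\in\mathcal C_n)\to1$ and
\[
\lim_n\frac1n\log\bigl(-\log\PP(\uzero\notin\mathcal C_n)\bigr)=\rho-\tau_v .
\]
\end{thm}

\subsection{Degree Threshold}

The mean degree averages over the marks of two balls. Both may be atypically
large, so the rate function is counted twice.

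\begin{thm}\label{thm:deg}
Let
\[
\tau_d:=-\frac12\log(2\pi e)+\inf_{R\ge R^*}\bigl(2I(R)-\log(2R)\bigr).
\]
Then $\frac1n\log\EE^0_n[D_n]\to\rho-\tau_d$. In particular $\EE^0_n[D_n]$
tends to $0$ if $\rho<\tau_d$ and to $\infty$ if $\rho>\tau_d$.
\end{thm}

\subsection{Percolation Threshold}

Rare values of the mark of $\uzero$ can dominate an expectation, but they do
not affect the limit of a probability. For percolation the relevant mean is
therefore $M_n(R^*)$. The main theorem says that an infinite cluster appears as
soon as this mean grows exponentially.

\begin{thm}\label{thm:perc}
Let
\[
\tau_p:=-\frac12\log(2\pi e)+\inf_{R\ge R^*}\bigl(I(R)-\log(R+R^*)\bigr).
\]
If $\rho<\tau_p$, then $\theta_n\to0$. If $\rho>\tau_p$, then $\theta_n\to1$.
\end{thm}

For $\rho>\tau_p$, the conclusion stated in \cite{AB} is
$\liminf_n\theta_n>0$.

\subsection{Ordering of the Thresholds}

\begin{thm}\label{thm:order}
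The thresholds satisfy $\tau_d\le\tau_p\le\tau_v$.
\end{thm}

Deterministic radii are the case where $I=\infty$ away from $R^*$. The formulas
then give $\tau_d=\tau_p=\tau_v-\log2$, which contains Proposition 3 of
\cite{AB}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorems \ref{thm:vf} and \ref{thm:deg}}

For $k\in\{1,2\}$ and $a\ge0$, put
\[
L(k,a):=\sup_{R\ge R^*}\,(a+kR)\,e^{-kI(R)} .
\]
The definitions of the thresholds can be rewritten as
\begin{equation}\label{eq:tau}
e^{\rho-\tau_v}=\beta L(1,0),\qquad
e^{\rho-\tau_d}=\beta L(2,0),\qquad
e^{\rho-\tau_p}=\beta L(1,R^*).
\end{equation}
One moment estimate serves for all three. It is an instance of Varadhan's lemma
\cite{DZ}, which \cite{AB} uses for the same purpose; we give the usual
argument for completeness.

\begin{lem}\label{lem:mom}
Let $S_n$ be $a$ plus the sum of $k$ independent copies of $\bar X_n$. Then
$\EE[S_n^n]^{1/n}\to L(k,a)$, and $0<L(k,a)<\infty$.
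\end{lem}

\begin{proof}
Write $L=L(k,a)$. Since $I(R^*)=0$, we have $L\ge a+kR^*>0$, so the supremum
defining $L$ may as well be taken over all $R\ge0$. By (A2) and Minkowski's
inequality, there is $C<\infty$ with $\EE[S_n^{\gamma n}]\le C^{\gamma n}$ for
large $n$.

For $0<r<R$, the LDP lower bound on $(r,\infty)$ gives
\begin{equation}\label{eq:tail}
\liminf_n\PP(\bar X_n\ge r)^{1/n}\ge e^{-I(R)} .
\end{equation}
Also $\EE[S_n^n]\ge(a+kr)^n\,\PP(\bar X_n\ge r)^k$. Letting $r\uparrow R$ and
optimizing over $R$, we get $\liminf_n\EE[S_n^n]^{1/n}\ge L$. In particular
$L\le C$.

For the upper bound, fix $A,\epsilon>0$ and cover $[0,A]^k$ by finitely many
products $\prod_i F_i$ of closed intervals $F_i\subset[0,\infty)$ of length
$\epsilon$. For one such product, let $x_i$ minimize $I$ on $F_i$ and let $R$
be the average of the $x_i$. The product contributes at most
$(a+kR+k\epsilon)^n\prod_i\PP(\bar X_n\in F_i)$ to $\EE[S_n^n]$. By the LDP and
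convexity, the $n$-th root of this has upper limit at most
\[
(a+kR+k\epsilon)\,e^{-\sum_i I(x_i)}\le(a+kR+k\epsilon)\,e^{-kI(R)}
\le L+k\epsilon .
\]
Outside $[0,A]^k$ we have $S_n>A$, so the remaining contribution is at most
$(A^{1-\gamma}C^\gamma)^n$. Hence
$\limsup_n\EE[S_n^n]^{1/n}\le\max(L+k\epsilon,\,A^{1-\gamma}C^\gamma)$. Let
$A\to\infty$ and $\epsilon\to0$.
\end{proof}

Conditioning on the mark of $\uzero$ gives
$\EE^0_n[D_n]=e^{n\rho_n}v_n\EE[(\bar X_n+\bar X_n')^n]$, where $\bar X_n'$ is
an independent copy of $\bar X_n$. So Lemma~\ref{lem:mom} and eqns.\
\eqref{eq:beta}--\eqref{eq:tau} yield
\begin{equation}\label{eq:rates}
M_n(0)^{1/n}\to e^{\rho-\tau_v},\quad
\EE^0_n[D_n]^{1/n}\to e^{\rho-\tau_d},\quad
M_n(R^*)^{1/n}\to e^{\rho-\tau_p}.
\end{equation}
The first limit proves Theorem~\ref{thm:vf}, because
$\PP(\uzero\notin\mathcal C_n)=e^{-M_n(0)}$ and $1-e^{-x}\sim x$ as $x\to0$.
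The second is Theorem~\ref{thm:deg}. \qed

\subsection{Proof of Theorem \ref{thm:perc}}\label{ss.perc}

Suppose first that $\rho<\tau_p$. Choose $t>1$ with $te^{\rho-\tau_p}<1$. The
set $K_n$ can be infinite only if $D_n>0$, so
\[
\theta_n\le\PP(\bar X_n>tR^*)+M_n(tR^*)\le\PP(\bar X_n>tR^*)+t^nM_n(R^*).
\]
Both terms on the right tend to $0$, by (A3) and eqn.\ \eqref{eq:rates}.

For the other direction, consider site percolation on $\Z^2$ in which the site
$0$ is open and the other sites are open independently with probability $p$.
Let $\psi(p)$ be the probability that the open cluster of $0$ is infinite. We
recall Peierls' argument (see \cite[Section 1.4]{Grimmett}). If this cluster is
finite, it is surrounded by a circuit of the dual lattice, each edge of which
has a closed site on its outer side. At most $\ell3^\ell$ circuits of length
$\ell$ surround $0$, and each prescribes at least $\ell/4$ closed sites. Hence
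\begin{equation}\label{eq:peierls}
1-\psi(p)\le\sum_{\ell\ge4}\ell\,3^\ell(1-p)^{\ell/4}=O(1-p)
\qquad\text{as }p\to1 .
\end{equation}

\begin{lem}\label{lem:col}
Let $n\ge3$ and $0<s\le r$. Then $\theta_n(s)\ge\psi(1-e^{-m_n})$, where
\[
m_n:=\tfrac14\,e^{n\rho_n}v_{n-2}\,(r+s)^n\,\PP(\bar X_n\ge r).
\]
\end{lem}

\begin{proof}
Give $\uzero$ the mark $s$, and call any other point \emph{large} if its mark
is at least $r$. The large points form a Poisson process of intensity
$e^{n\rho_n}\PP(\bar X_n\ge r)$. Put $h:=r+s\le2r$. Among $\uzero$ and the
large points, any two within distance $h\sqrt n$ have intersecting balls.

For $z\in\Z^2$, let $Q_z:=\frac h2\,(z+[0,1)^2)$, and call $Q_z\times\R^{n-2}$
the \emph{column} of $z$. For $x=(x',x'')\in\R^2\times\R^{n-2}$, define a
window in this column by
\[
W_z(x):=Q_z\times\{y''\in\R^{n-2}:\ \|y''-x''\|\le h\sqrt{n-2}\}.
\]
Every window has volume $\frac14h^nv_{n-2}$, so it contains a large point with
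probability $p:=1-e^{-m_n}$. If $x$ is in the column of a neighbor of $z$, then
each $y\in W_z(x)$ satisfies
\begin{equation}\label{eq:pyth}
\|y-x\|^2\le h^2+(h/2)^2+(n-2)h^2\le nh^2 .
\end{equation}

We now label sites open or closed one at a time, and give each open site $u$ a
representative $x_u$ in its column. Fix an enumeration of $\Z^2$. Start with
$0$ open and $x_0:=\uzero$. As long as some unlabeled site has an open
neighbor, take the first such site $z$ and its first open neighbor $u$. If
$W_z(x_u)$ contains a large point, label $z$ open and let $x_z$ be the
lexicographically smallest such point. Otherwise label $z$ closed.

The labels assigned so far determine $z$. These labels and the point $x_u$
depend only on the columns of the sites already labeled, which are disjoint
from the column of $z$. Given the past, $z$ is therefore labeled open with
probability exactly $p$. The labels thus have the same law as when the same
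rule is used to reveal the cluster of $0$ in site percolation with parameter
$p$. So infinitely many sites are labeled open with probability $\psi(p)$.

By eqn.\ \eqref{eq:pyth}, the ball of each new representative $x_z$ meets the
ball of $x_u$. All representatives therefore belong to $K_n$, and they are
distinct because their columns are disjoint.
\end{proof}

Now let $\rho>\tau_p$. By eqn.\ \eqref{eq:tau}, there are $R\ge R^*$ and
$t\in(0,1)$ with $t\beta(R+R^*)e^{-I(R)}>1$. Apply Lemma~\ref{lem:col} with
$r=tR$ and $s=tR^*$. Eqns.\ \eqref{eq:beta} and \eqref{eq:tail} give
\begin{equation}\label{eq:m}
\liminf_n m_n^{1/n}\ge t\beta(R+R^*)e^{-I(R)}>1,
\end{equation}
so $m_n\to\infty$. Since $\theta_n(\cdot)$ is nondecreasing,
\begin{equation}\label{eq:final}
\theta_n\ge\PP(\bar X_n\ge tR^*)\,\psi(1-e^{-m_n}).
\end{equation}
The first factor tends to $1$ by (A3), and the second by eqn.\
\eqref{eq:peierls}. \qed

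\subsection{Proof of Theorem \ref{thm:order}}

Here we argue as in \cite{AB}. Clearly $L(1,0)\le L(1,R^*)$. For $R\ge R^*$ and
$R':=(R+R^*)/2$, convexity and $I(R^*)=0$ give $2I(R')\le I(R)$. Thus
$(R+R^*)e^{-I(R)}\le2R'e^{-2I(R')}$, and so $L(1,R^*)\le L(2,0)$. Eqn.\
\eqref{eq:tau} finishes the proof. \qed

\section{Concluding Remarks}\label{s.concluding}

\subsection{The Role of Convergence in Probability}\label{ss.A3}

Suppose that (A3) is weakened to $\EE[\bar X_n]\to R^*\in(0,\infty)$. By (A1),
the zero set $Z$ of $I$ is a nonempty compact interval, and the distance from
$\bar X_n$ to $Z$ tends to $0$ in probability. By (A2), $\EE[\bar X_n^2]$ is
bounded for large $n$, so this distance also tends to $0$ in mean. As $Z$ is
convex, $R^*\in Z$. Thus $I(R^*)=0$, and the proofs of Theorems \ref{thm:vf},
\ref{thm:deg} and \ref{thm:order} are unchanged. Moreover, for $0<t<1$ the
Cauchy--Schwarz inequality gives
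\[
\EE[\bar X_n]\le tR^*+\EE[\bar X_n^2]^{1/2}\,\PP(\bar X_n\ge tR^*)^{1/2}.
\]
The first factor in eqn.\ \eqref{eq:final} therefore stays away from $0$, and
we still obtain the conclusion $\liminf_n\theta_n>0$ of \cite{AB} for
$\rho>\tau_p$.

The remaining assertion, that $\theta_n\to0$ for $\rho<\tau_p$, is false
without (A3). Let every $\bar X_n$ be uniform on $[1,3]$. Then $I$ vanishes on
$[1,3]$ and is infinite elsewhere, $R^*=2$, and $L(1,R^*)=5$. Choose $\rho$
with $\beta=2/11$, so that $\rho<\tau_p$. In Lemma~\ref{lem:col} with
$r=s=2.9$ we have $m_n^{1/n}\to5.8\,\beta>1$. Hence
$\liminf_n\theta_n\ge\PP(\bar X_1\ge2.9)=1/20$.

\subsection{Speed of Convergence Above the Percolation Threshold}

Let $\rho>\tau_p$, and take $m_n$ as in eqn.\ \eqref{eq:m}. A ball with mark
$R^*$ is isolated with probability $e^{-M_n(R^*)}$. Together with
Lemma~\ref{lem:col} and eqn.\ \eqref{eq:peierls}, this gives
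\[
e^{-M_n(R^*)}\le1-\theta_n(R^*)\le1-\theta_n(tR^*)=O(e^{-m_n}).
\]
The middle term of eqn.\ \eqref{eq:m} can be brought arbitrarily close to
$e^{\rho-\tau_p}$ by the choice of $R$ and $t$. In view of eqn.\
\eqref{eq:rates}, we obtain an analogue of the second limit in
Theorem~\ref{thm:vf}:
\[
\lim_n\frac1n\log\bigl(-\log(1-\theta_n(R^*))\bigr)=\rho-\tau_p .
\]

\subsection{Comparison with Penrose's Theorem}

If all marks equal $r=s$, the ratio of $m_n$ to the mean degree is
$v_{n-2}/(4v_n)$, which tends to $1/(8\pi e)$. Lemma~\ref{lem:col} thus gives
percolation once the mean degree exceeds a constant independent of $n$. It does
not recover the sharper result of \cite{Penrose} that the critical mean degree
tends to $1$. A constant factor in the intensity leaves $\rho$ unchanged, which
is why that result can be dispensed with in the Shannon regime.

\end{document}
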